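\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\Sn}[1]{\mathfrak{S}_{#1}}
\DeclareMathOperator{\Th}{Th}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Nm}{Nm}
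\DeclareMathOperator{\pty}{par}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\trop}{trop}
\DeclareMathOperator{\Sp}{Sp}

\title[Canonical curves with rational theta characteristics]{Building canonical curves of every genus with rational theta characteristics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct non-hyperelliptic curves over $\QQ$ of every genus $g\geq 4$ all of whose $2^{2g}$ theta characteristics are rational. They are Zariski dense in the bielliptic locus. The construction works over any field of characteristic not $2$ with at least $8g+7$ elements.

In genus four we obtain space sextics on smooth quadrics with $120$ rational tritangent planes. Tropical methods allow us to require, in addition, that all $360$ tangency points be real, and $p$-adic for any finite set of primes $p$. We also prove that over each number field the number of rational tritangent planes of a space sextic on a smooth quadric takes exactly sixteen values.
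\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A general canonical curve of genus $g$ has $2^{g-1}(2^g-1)$ hyperplanes that are tangent to it at every point of intersection, one for each odd theta characteristic. The first two instances are the $28$ bitangents of a plane quartic and the $120$ tritangent planes of a space sextic. When the ground field is not algebraically closed, two questions arise. How many of these hyperplanes can be defined over it? And can the tangency points be defined over it as well?

Over $\RR$, the answer to the first question is classical. The count depends only on the topology of the curve, and all theta characteristics are real when the curve has $g+1$ ovals~\cite{GH}. The second question goes back to Emch~\cite{Emch}. It was revived by Harris and Len~\cite{HL}, and Kulkarni, Ren, Sayyary Namin and Sturmfels~\cite{KRSS} found a space sextic with $120$ totally real tritangents (see also~\cite{HKSS,Kummer}). Over Henselian valued fields, both questions can be studied by tropical methods. This was done by Markwig, Payne and Shaw for plane quartics~\cite{MPS}, and by Cueto, Len, Markwig and Ren for space sextics on smooth quadrics~\cite{CLMR} (see also~\cite{CMR}). The arithmetic results of~\cite{CLMR} are the starting point of the present paper.

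All these fields share a convenient feature: rationality of a theta characteristic persists under small perturbations of the curve. Over $\QQ$ this fails. The tritangent planes of a typical space sextic generate a number field of degree $|\Sp_8(\FF_2)|=47\,377\,612\,800$, which is a serious obstacle to exact computation~\cite{CKRS}. There are three classical sources of curves over $\QQ$ whose theta characteristics are all rational. They are hyperelliptic curves with rational Weierstrass points, plane quartics obtained from seven rational points of $\pr^2$, and space sextics obtained from eight such points. The last two come from del Pezzo surfaces, so they do not extend to higher genus, and the sextics always lie on a quadric cone~\cite{CKRS,KRSS}. We know of no earlier example on a smooth quadric, and of no earlier non-hyperelliptic examples of unbounded genus.

Our first result provides such curves in every genus and over almost every field.

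\begin{theorem}\label{thm:main1}
Let $g\geq 4$, and let $K$ be a field of characteristic not $2$ with at least $8g+7$ elements. Then there is a non-hyperelliptic curve of genus $g$ over $K$ each of whose $2^{2g}$ theta characteristics is the class of a $K$-rational divisor. In particular, all $2$-torsion points of its Jacobian are $K$-rational. If $K$ is infinite, such curves are Zariski dense in the $(2g-2)$-dimensional locus of bielliptic curves in $M_g$.
\end{theorem}

In fact, we determine all double covers of genus one curves with this property (Corollary~\ref{cor:criterion}). Some of them have very simple equations.

\begin{theorem}\label{thm:main2}
Let $g\geq 4$ and let $K$ be a field of characteristic not $2$. Suppose that $a_1,a_2,a_3,b_1,\ldots,b_{g-1}$ are distinct elements of $K$ and that every difference $b_j-a_i$ is a square in $K$. Then the smooth projective model of
\begin{equation}\label{eq:explicit}
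y^2=(x-a_1)(x-a_2)(x-a_3),\qquad w^2=(b_1-x)\cdots(b_{g-1}-x)
\end{equation}
is non-hyperelliptic of genus $g$, and all its theta characteristics are $K$-rational.
\end{theorem}

The proofs proceed in two steps. On a double cover of an elliptic curve, one quarter of the theta characteristics are fixed by the covering involution. They were described by Beauville~\cite{Beauville}, and making them rational amounts to dividing points of the elliptic curve by two. Our main observation is that the other three quarters then impose a single condition. Any Galois element fixing the invariant theta characteristics acts on the others either trivially or as the covering involution, so one quadratic twist makes them all rational at once.

We then turn to space sextics. A theorem of Segre~\cite{Segre} lists the possible numbers of rational lines on a smooth cubic surface. For Galois actions on the bitangents of plane quartics, see the work of Elsenhans and Jahnel~\cite{EJ1,EJ2}. We obtain the complete list for tritangent planes.

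\begin{theorem}\label{thm:main3}
Let $C$ be a smooth space sextic on a smooth quadric, over a field $K$ of characteristic not $2$. Then the number of $K$-rational tritangent planes of $C$ is one of
\begin{equation}\label{eq:list}
0,\ 1,\ 2,\ 3,\ 4,\ 6,\ 8,\ 10,\ 12,\ 16,\ 20,\ 24,\ 32,\ 36,\ 64,\ 120.
\end{equation}
If $K$ is a number field, each of these sixteen values is attained by infinitely many such curves, no two of which are isomorphic over $\overline{K}$.
\end{theorem}

Our last result concerns the tangency points. Following~\cite{CLMR}, we call a tritangent plane \emph{totally $F$-rational} if the plane and all its tangency points are defined over the field $F$.

\begin{theorem}\label{thm:main4}
Let $\Sigma$ be a finite set of places of $\QQ$. There are infinitely many smooth space sextics over $\QQ$, no two isomorphic over $\overline{\QQ}$, which lie on smooth quadrics and have the following properties:
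\begin{enumerate}[(i)]
\item all $120$ tritangent planes are defined over $\QQ$;
\item each of them has three distinct tangency points and is totally $\QQ_v$-rational for every $v\in\Sigma$.
\end{enumerate}
In particular, all $120$ tritangent planes can be both rational and totally real.
\end{theorem}

Here the method is tropical. We build a curve over $\QQ(t)$, express its tritangent planes through theta functions on a Tate curve, and locate the tangency points on a tropical circle.

All the curves we construct carry an involution. We do not know whether Theorem~\ref{thm:main1} has an analog for curves without automorphisms.

The paper is arranged as follows. Section~\ref{sec:prelim} recalls the Galois action on theta characteristics and proves the rigidity lemma on which the construction rests. Section~\ref{sec:covers} describes the invariant theta characteristics of a double cover, and Section~\ref{sec:twist} finds the required twist. Theorems~\ref{thm:main1} and~\ref{thm:main2} are proved in Section~\ref{sec:proofs}, Theorem~\ref{thm:main3} in Section~\ref{sec:count}, and Theorem~\ref{thm:main4} in Section~\ref{sec:tropical}. We close with the limits of the method in Section~\ref{sec:further}.

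\section{Preliminaries: theta characteristics and Galois actions}\label{sec:prelim}

Throughout, $K$ is a field of characteristic not $2$, with separable closure $K_s$ and absolute Galois group $G_K$. Curves are smooth, projective and geometrically connected. For a curve $C$ of genus $g$ over $K$, we write $V=\Pic(C_{K_s})[2]\simeq\FF_2^{2g}$, and we let $\langle\,,\rangle$ be the Weil pairing on $V$, with values in $\FF_2$. The set $\Th(C)\subseteq \Pic(C_{K_s})$ of theta characteristics is a torsor under $V$. The \emph{parity} of $\theta\in\Th(C)$ is $\pty(\theta)=h^0(\theta)\bmod 2$.

\begin{theorem}[Riemann, Mumford~\cite{Mumford}]\label{thm:RM}
For each $\theta\in\Th(C)$, the function $q_\theta(v)=\pty(\theta+v)+\pty(\theta)$ on $V$ satisfies $q_\theta(u+v)=q_\theta(u)+q_\theta(v)+\langle u,v\rangle$. Exactly $2^{g-1}(2^g-1)$ theta characteristics are odd.
\end{theorem}

As an immediate consequence,
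\begin{equation}\label{eq:translate}
q_{\theta+u}(v)=q_\theta(v)+\langle u,v\rangle\qquad\text{for all } u,v\in V.
\end{equation}

Let $\cG$ be the group of affine permutations of $\Th(C)$ that preserve parity. Both $G_K$ and the automorphisms of $C$ act on $\Th(C)$ through $\cG$. The linear part of an element of $\cG$ preserves the Weil pairing. By~\eqref{eq:translate}, no non-zero translation preserves parity, so taking linear parts embeds $\cG$ in $\Sp(V)$. For non-zero $v\in V$, the formula
\begin{equation}\label{eq:transvection}
T_v(\theta)=\theta+(1+q_\theta(v))\,v
\end{equation}
defines an element of $\cG$, whose linear part is the transvection $u\mapsto u+\langle u,v\rangle v$.

\begin{definition}
A theta characteristic is \emph{$K$-rational} if it is fixed by $G_K$.
\end{definition}

Since $\cG$ embeds in $\Sp(V)$, all theta characteristics are $K$-rational if and only if all $2$-torsion points of the Jacobian are. If $C$ has a $K$-point, every $K$-rational theta characteristic is the class of a $K$-rational divisor.

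The next lemma is the key to our construction.

\begin{lemma}\label{lm:rigidity}
Let $\theta\in\Th(C)$, and let $I\subseteq V$ be a two-dimensional subspace on which $q_\theta$ vanishes. Then at most one non-trivial element of $\cG$ fixes every point of $\theta+I^\perp$.
\end{lemma}

\begin{proof}
Let $1+N$ be the linear part of such an element. It preserves $q_\theta$, and $N$ vanishes on $I^\perp$. For $x\in V$ and $u\in I^\perp$ we have $\langle x+Nx,u\rangle=\langle x,u\rangle$, so $N(V)\subseteq I$. Thus $\beta(x,y)=\langle x,Ny\rangle$ is a well-defined bilinear form on $V/I^\perp$, and it determines $N$. Since $q_\theta$ vanishes on $I$,
\[
q_\theta(x)=q_\theta(x+Nx)=q_\theta(x)+\beta(x,x).
\]
Hence $\beta$ is alternating. A two-dimensional vector space over $\FF_2$ carries only one non-zero alternating form.
\end{proof}

\begin{remark}\label{rm:sextics}
A \emph{space sextic} is a canonically embedded non-hyperelliptic curve of genus four. It lies on a unique quadric. A plane is \emph{tritangent} if it cuts out a divisor of the form $2D$, and then $D$ is an effective theta characteristic. When the quadric is smooth, no theta characteristic has $h^0\geq 2$. In that case, the tritangent planes correspond bijectively, and $G_K$-equivariantly, to the $120$ odd theta characteristics (see~\cite[Theorem 2.2]{HL}).
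\end{remark}

\section{Theta characteristics of double covers}\label{sec:covers}

In this section we describe the theta characteristics fixed by an involution. This description is due to Beauville~\cite{Beauville}. We include proofs, since we need to keep track of the Galois action.

Let $\pi\colon C\to D$ be a double cover of curves over $K$ with involution $\sigma$. It is given by an equation $w^2=f$, where $f\in H^0(D,L^{2})$ for a line bundle $L$ of some degree $n$. We assume $n\geq 1$. Let $P_1,\ldots,P_{2n}\in D(K_s)$ be the zeros of $f$, and let $R_i\in C(K_s)$ be the point above $P_i$. For $S\subseteq\{1,\ldots,2n\}$, we write $P_S$ and $R_S$ for the reduced divisors formed by the points indexed by $S$, and $S^c$ for the complement of $S$.

If $|S|\equiv n \pmod 2$, the line bundle $\omega_D\otimes L(-P_S)$ has even degree. For each of its square roots $M$, we set
\[
\theta(S,M)=(\pi^*M)(R_S).
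\]

\begin{lemma}\label{lm:invariant}
The map $\pi^*$ is injective on $\Pic(D_{K_s})$. Each $\theta(S,M)$ is a theta characteristic fixed by $\sigma$, and $\pi_*\theta(S,M)\simeq M\oplus(\omega_D\otimes M^{-1})$. If $\theta(S,M)=\theta(S',M')$, then either $(S',M')=(S,M)$ or $S'=S^c$.
\end{lemma}

\begin{proof}
We have $\omega_C=\pi^*(\omega_D\otimes L)$ and $2R_S=\pi^*P_S$, so $\theta(S,M)$ is a theta characteristic. It is visibly fixed by $\sigma$. Splitting functions into invariant and anti-invariant parts gives $\pi_*\cO(R_S)=\cO\oplus L^{-1}(P_S)$, and the formula for the direct image follows.

Suppose that $R_T+\pi^*A$ is the divisor of a function $\varphi$, for a subset $T$ and a divisor $A$ on $D$. Then $\sigma^*\varphi=\pm\varphi$. If the sign is positive, $\varphi$ comes from $D$, so $T$ is empty and $A$ is principal. If it is negative, $\varphi$ has odd order at every $R_i$, so $T=\{1,\ldots,2n\}$. Taking $T=\emptyset$ shows that $\pi^*$ is injective. Taking $T$ to be the symmetric difference $S\triangle S'$ proves the last claim.
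\end{proof}

\begin{corollary}\label{cor:necessary}
Assume that $n\geq 3$ and that all theta characteristics of $C$ are $K$-rational. Then every branch point $P_i$ is $K$-rational. Moreover, when $|S|=n-2$, every square root of $\omega_D\otimes L(-P_S)$ is fixed by $G_K$.
\end{corollary}

\begin{proof}
The group $G_K$ permutes the branch points. If $|S|=n-2$, it cannot send $S$ to $S^c$. By Lemma~\ref{lm:invariant}, it therefore fixes every pair $(S,M)$ with $|S|=n-2$. Since $0<n-2<2n$, a permutation preserving all subsets of this size is the identity.
\end{proof}

We now specialize to covers of an elliptic curve $E$, with origin $O$. A line bundle on $E$ is determined by its degree and by its \emph{sum}, the point obtained by adding up any of its divisors in the group law. We write $(Q)$ for the divisor given by a point $Q$.

\begin{definition}\label{def:datum}
Let $g\geq 4$ and $n=g-1$. A \emph{halving datum} of genus $g$ over $K$ consists of an elliptic curve $E$ over $K$, a $G_K$-stable set $\{Q_1,\ldots,Q_{2n}\}\subseteq E(K_s)$ and a point $Z\in E(K)$, such that
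\begin{enumerate}[(i)]
\item the points $P_i=2Q_i$ are pairwise distinct, and
\item $Q_1+\cdots+Q_{2n}=2Z$.
\end{enumerate}
It is \emph{split} if all the $Q_i$ and all points of $E[2]$ are $K$-rational.
\end{definition}

Fix a halving datum, and let $L$ be the line bundle of degree $n$ and sum $2Z$. There is a section $f\in H^0(E,L^2)$ vanishing at $P_1,\ldots,P_{2n}$, unique up to a scalar in $K^*$. Let $C_f$ be the double cover $w^2=f$. We call the curves $C_{cf}$, for $c\in K^*/(K^*)^2$, the \emph{twists} attached to the datum.

The curve $C_f$ has genus $g$, and $H^0(C_f,\omega)=H^0(E,L)\oplus Kw$. Since $n\geq 3$, the bundle $L$ is very ample, and $w$ separates the two sheets of the cover. Hence the canonical map is birational onto its image, and $C_f$ is not hyperelliptic.

For $|S|\equiv n\pmod 2$ and $e\in E[2]$, let $M_{S,e}$ be the line bundle of degree $(n-|S|)/2$ and sum $Z+e-\sum_{i\in S}Q_i$. These are the four square roots of $L(-P_S)$. We write $\theta_{S,e}=\theta(S,M_{S,e})$. By construction,
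\begin{equation}\label{eq:galois}
\gamma(\theta_{S,e})=\theta_{\tau_\gamma(S),\,\gamma(e)}\qquad\text{for all }\gamma\in G_K,
\end{equation}
where $\tau_\gamma\in\Sn{2n}$ is the permutation of the points $Q_i$ induced by $\gamma$.

\begin{proposition}\label{pr:fixed}
With the above notation, the following hold:
\begin{enumerate}[(i)]
\item The parity of $\theta_{S,e}$ is $(n-|S|)/2 \bmod 2$.
\item Let $S$ run over one member of each complementary pair, and let $e$ run over $E[2]$. Then $\theta_{S,e}$ runs exactly once over the theta characteristics fixed by $\sigma$.
\item The subgroup of $\cG$ fixing every $\theta_{S,e}$ has order two and is generated by $\sigma$.
\end{enumerate}
\end{proposition}

\begin{proof}
By Lemma~\ref{lm:invariant}, $h^0(\theta_{S,e})=h^0(M_{S,e})+h^0(M_{S,e}^{-1})$. This equals $|\deg M_{S,e}|$ if the degree is non-zero, and it equals $0$ or $2$ otherwise. This proves (i).

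The subspace $I=\pi^*E[2]$ of $V$ is two-dimensional, since $\pi^*$ is injective. For $v\in V$ and $e\in E[2]$, we have $v+\sigma(v)=\pi^*\Nm(v)$ and $\langle v,\pi^*e\rangle=\langle\Nm(v),e\rangle$. Therefore
\[
V^\sigma=\ker(\Nm|_V)=I^\perp .
\]
It follows that the fixed points of $\sigma$ in $\Th(C_f)$ form a coset of $I^\perp$, with $2^{2g-2}$ elements. The list in (ii) has $4\cdot 2^{2n-2}=2^{2g-2}$ members. They are distinct and fixed by $\sigma$, by Lemma~\ref{lm:invariant}, so (ii) holds.

Adding an element of $I$ to $\theta=\theta_{S,e}$ only changes $e$. By (i), this does not change the parity, so $q_\theta$ vanishes on $I$. Lemma~\ref{lm:rigidity} shows that the subgroup in (iii) has order at most two. It contains $\sigma$, which acts non-trivially because $I^\perp\neq V$.
\end{proof}

\begin{remark}\label{rm:smoothQuadric}
Suppose $g=4$. Then $L$ embeds $E$ as a plane cubic, and $f$ is the restriction of a unique ternary quadratic form $\tilde f$. The quadric containing $C_f$ is $w^2=\tilde f$. It is smooth if and only if the conic $\tilde f=0$ is smooth, that is, if and only if no three of the six points $P_i$ are collinear. Equivalently,
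\begin{equation}\label{eq:smoothQuadric}
\sum_{i\in S}Q_i\neq\sum_{i\notin S}Q_i\qquad\text{whenever }|S|=3.
\end{equation}
By Proposition~\ref{pr:fixed}, the odd theta characteristics fixed by $\sigma$ are the $24$ classes $\theta_{\{i\},e}$.
\end{remark}

\section{The distinguished twist}\label{sec:twist}

We keep a halving datum fixed. Our goal is to determine the action of $G_K$ on all theta characteristics, and not only on the invariant ones. We first extend the action of $\Sn{2n}$ on the classes $\theta_{S,e}$ to the whole of $\Th(C_f)$.

Consider the divisor classes $\rho_i=[R_i-\pi^*(Q_i)]$ and $\eta=[\pi^*(O)]$. Since $P_i=2Q_i$, we have $2\rho_i=-\eta$. Hence $v_{ij}=\rho_i-\rho_j$ lies in $V$. The identity
\[
\theta_{S,e}=\sum_{i\in S}\rho_i+\frac{n+|S|}{2}\,\eta+\big[\pi^*\big((Z+e)-(O)\big)\big]
\]
shows that
\begin{equation}\label{eq:vij}
\theta_{S,e}+v_{ij}=\theta_{S\triangle\{i,j\},\,e}\qquad\text{for } i\neq j.
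\end{equation}

\begin{lemma}\label{lm:Phi}
There is a homomorphism $\Phi\colon\Sn{2n}\to\cG$ sending each transposition $(i\,j)$ to $T_{v_{ij}}$. Its image commutes with $\sigma$, and $\Phi(\tau)(\theta_{S,e})=\theta_{\tau(S),e}$ for all $\tau$, $S$ and $e$.
\end{lemma}

\begin{proof}
Proposition~\ref{pr:fixed}(i) and~\eqref{eq:vij} give $q_{\theta_{S,e}}(v_{ij})=1+|S\cap\{i,j\}|$ in $\FF_2$. By~\eqref{eq:transvection}, the map $T_{v_{ij}}$ thus acts on the classes $\theta_{S,e}$ by applying $(i\,j)$ to $S$. By~\eqref{eq:translate}, the same formula yields
\begin{equation}\label{eq:pairing}
\langle v_{ij},v_{kl}\rangle=|\{i,j\}\cap\{k,l\}|\bmod 2.
\end{equation}
Transvections are involutions. Two of them commute if their vectors are orthogonal, and otherwise their product has order three. Hence the elements $T_{v_{i,i+1}}$ satisfy the Coxeter relations of $\Sn{2n}$, and they define a homomorphism $\Phi$ with the stated action on the classes $\theta_{S,e}$.

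By~\eqref{eq:vij}, the linear part of $\Phi(\tau)$ sends $v_{12}$ to $v_{\tau(1)\tau(2)}$. Conjugating $T_{v_{12}}$ then gives $\Phi((i\,j))=T_{v_{ij}}$ for all $i\ne j$. Finally, $\sigma$ fixes each $v_{ij}$, so it commutes with each $T_{v_{ij}}$.
\end{proof}

\begin{theorem}\label{thm:twist}
Assume that $E[2]\subseteq E(K)$. Then there is a unique class $c\in K^*/(K^*)^2$ such that every $\gamma\in G_K$ acts on $\Th(C_{cf})$ as $\Phi(\tau_\gamma)$.
\end{theorem}

\begin{proof}
By~\eqref{eq:galois} and Lemma~\ref{lm:Phi}, the actions of $\gamma$ and $\Phi(\tau_\gamma)$ on $\Th(C_f)$ agree on every $\theta_{S,e}$. By Proposition~\ref{pr:fixed}(iii), $\gamma$ acts as $\Phi(\tau_\gamma)\,\sigma^{\chi(\gamma)}$ for a unique $\chi(\gamma)\in\ZZ/2\ZZ$. Since $\sigma$ commutes with the image of $\Phi$, the map $\chi$ is a continuous character of $G_K$.

For $c\in K^*$, define the character $\chi_c$ by $\gamma(\sqrt{c})=(-1)^{\chi_c(\gamma)}\sqrt{c}$. Multiplying $w$ by $\sqrt c$ identifies $C_f$ with $C_{cf}$ over $K_s$, compatibly with $\sigma$ and $\Phi$. Conjugating this isomorphism by $\gamma$ composes it with $\sigma^{\chi_c(\gamma)}$. Hence $\gamma$ acts on $\Th(C_{cf})$ as $\Phi(\tau_\gamma)\,\sigma^{\chi(\gamma)+\chi_c(\gamma)}$. By Kummer theory, exactly one class $c$ satisfies $\chi_c=\chi$.
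\end{proof}

We call this curve $C_{cf}$ the \emph{distinguished twist} of the datum.

\begin{corollary}\label{cor:criterion}
Let $C$ be a curve of genus $g\geq 4$ with a degree two map, defined over $K$, to a curve of genus one. Then all theta characteristics of $C$ are $K$-rational if and only if this cover is the distinguished twist of a split halving datum.
\end{corollary}

\begin{proof}
For a split datum, every $\tau_\gamma$ is trivial. By Theorem~\ref{thm:twist}, the distinguished twist is then the unique twist whose theta characteristics are all $K$-rational.

Conversely, let $C\to E$ be a double cover given by $(L,f)$, and suppose that all theta characteristics of $C$ are $K$-rational. By Corollary~\ref{cor:necessary}, all branch points are $K$-rational. We take $P_1$ as the origin of $E$, and we let $\ell$ be the sum of $L$. The same corollary shows that the four halves of $\ell-\sum_{i\in S}P_i$ lie in $E(K)$ whenever $|S|=n-2$. In particular, $E[2]\subseteq E(K)$.

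Comparing two sets $S$ that differ in one element gives $P_i-P_j\in 2E(K)$. Thus $P_i=2Q_i$ and $\ell=2Z$ for some $Q_i,Z\in E(K)$. Since $2\ell=\sum_i P_i$, the point $\sum_iQ_i-2Z$ lies in $E[2]$. After adding this point to $Q_1$, we obtain a split halving datum of which $C$ is a twist. By the first paragraph, it is the distinguished one.
\end{proof}

\section{Proof of Theorems~\ref{thm:main1} and~\ref{thm:main2}}\label{sec:proofs}

The distinguished twist of a split datum is non-hyperelliptic and contains the $K$-point $R_1$. By Corollary~\ref{cor:criterion}, each of its theta characteristics is the class of a $K$-rational divisor. It remains to produce enough split data.

\begin{proof}[Proof of Theorem~\ref{thm:main1}]
First, let $K$ be finite. The curve $y^2=x^3-x$ and its quadratic twist both have rational $2$-torsion. One of them, say $E$, has at least $|K|+1\geq 8g+8$ rational points. Then $2E(K)$ has at least $2g+2=2n+4$ elements, and at least $2n$ of them lie outside $E[2]$. So we can choose $Q_1,\ldots,Q_n\in E(K)$ such that the $2n$ points $\pm 2Q_i$ are distinct. Setting $Q_{n+i}=-Q_i$ and $Z=O$ gives a split datum.

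Next, let $K$ be infinite. Write $F_\lambda(x)=x(x+1)(x+\lambda)$, and let $B\subseteq\mathbb{A}^2$ be the open set of pairs $(\lambda,x_0)$ with $\lambda(\lambda-1)F_\lambda(x_0)\neq 0$. Consider the family of elliptic curves $\mathcal E\to B$ and its section $P$ given by
\begin{equation}\label{eq:family}
\mathcal E\colon\ F_\lambda(x_0)\,y^2=F_\lambda(x),\qquad P=(x_0,1).
\end{equation}
The $2$-torsion points of $\mathcal E$ are sections over $B$. On the generic fiber, the $x$-coordinates of torsion points are algebraic over $K(\lambda)$, so $P$ has infinite order.

Let $Y$ be the open subset of the $2n$-fold fiber power of $\mathcal E$ where the points $2Q_1,\ldots,2Q_{2n}$ are distinct. To a point of $Y$ we attach the double cover branched at the points $2Q_i$ whose line bundle $L$ has sum $\sum_i Q_i$. This defines a morphism $Y\to M_g$. Its image is the whole bielliptic locus: over $\overline K$ we can halve the branch points of any double cover, and then correct $Q_1$ by a $2$-torsion point to obtain the right $L$.

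Since $P$ has infinite order, the union of the sections $(2m_1P,\ldots,2m_{2n}P)$, for $m\in\ZZ^{2n}$, is Zariski dense in the fiber power. Each section is isomorphic to $B$, so its $K$-points are dense in it. Every such $K$-point that lies in $Y$ is a split datum, with $Z=(\sum_i m_i)P$. Hence the distinguished twists of split data are Zariski dense in the bielliptic locus.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main2}]
Let $E$ be the elliptic curve given by the first equation in~\eqref{eq:explicit}. Fix $j$, and write $b_j-a_i=r_i^2$ with $r_i\in K$. By the classical halving formula, the point
\[
Q_j=\big(b_j+r_1r_2+r_1r_3+r_2r_3,\ (r_1+r_2)(r_1+r_3)(r_2+r_3)\big)\in E(K)
\]
satisfies $x(2Q_j)=b_j$. Setting $Q_{n+j}=-Q_j$ and $Z=O$ gives a split datum, with $L=\cO(n(O))$ and $f=\prod_j(b_j-x)$. Let $C_{cf}$ be its distinguished twist. We must show that $c$ is a square.

Forgetting $y$ exhibits $C_{cf}$ as a double cover of the curve $w^2=c\prod_j(b_j-x)$. Its branch locus contains the six points with $x\in\{a_1,a_2,a_3\}$. By Corollary~\ref{cor:necessary}, these points are $K$-rational. Thus $c\prod_j(b_j-a_1)$ is a square in $K$, and so is $c$.
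\end{proof}

\begin{example}\label{ex:allGenera}
The point $P=(-4,6)$ has infinite order on $y^2=x^3-25x$. For $j\geq 1$, set $b_j=x(2jP)$. These numbers are distinct, and $b_j$, $b_j-5$ and $b_j+5$ are non-zero squares by the duplication formula. Therefore, for every $g\geq 4$, the genus $g$ curve
\[
y^2=x^3-25x,\qquad w^2=(b_1-x)\cdots(b_{g-1}-x)
\]
has all its theta characteristics defined over $\QQ$. \hfill$\diamond$
\end{example}

\begin{example}\label{ex:sextic}
Take $(a_1,a_2,a_3)=(0,-24^2,-60^2)$ and $(b_1,b_2,b_3)=(32^2,45^2,(1001/170)^2)$. The nine differences $b_j-a_i$ are the squares of
\[
32,\ 40,\ 68;\qquad 45,\ 51,\ 75;\qquad \tfrac{1001}{170},\ \tfrac{4201}{170},\ \tfrac{10249}{170}.
\]
The curve~\eqref{eq:explicit} is canonically embedded by $(1:x:y:w)$. It lies on the quadric $y^2+w^2=\prod_i(x-a_i)-\prod_j(x-b_j)$. The discriminant of the quadratic polynomial on the right has the form $(b_1-b_2)^2b_3^2+\alpha b_3+\beta$ with $\alpha,\beta\in\ZZ$. Since $b_2-b_1=1001$ is prime to $17$, this number has $17$-adic valuation $-4$. So it is non-zero, and the quadric is smooth. After rescaling $w$, we conclude that
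\[
y^2=x(x+24^2)(x+60^2),\qquad w^2=(32^2-x)(45^2-x)(1001^2-170^2x)
\]
defines a space sextic on a smooth quadric with $120$ tritangent planes defined over $\QQ$. \hfill$\diamond$
\end{example}

\begin{remark}
In genus two and three, curves covering elliptic curves were used by Howe, Lepr\'evost and Poonen~\cite{HLP} to produce large rational torsion subgroups. Conditions requiring certain quantities to be squares appear there as well.
\end{remark}

\section{Counting rational tritangent planes}\label{sec:count}

This section is devoted to the proof of Theorem~\ref{thm:main3}, so we set $g=4$. By Remark~\ref{rm:sextics}, we must count the odd theta characteristics fixed by the image of $G_K$ in $\cG$.

\begin{lemma}\label{lm:count}
Let $G\subseteq\cG$ be a subgroup fixing some $\theta\in\Th(C)$. Set $U=(V^G)^\perp$, $u=\dim U$ and $\Delta=\sum_{v\in U}(-1)^{q_\theta(v)}$. Then $G$ fixes exactly
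\[
N(G)=2^{7-u}-2^{3-u}\Delta
\]
odd theta characteristics.
\end{lemma}

\begin{proof}
The fixed set of $G$ is $\theta+U^\perp$, and it has $2^{8-u}$ elements. By~\eqref{eq:translate}, its indicator function is $\theta'\mapsto 2^{-u}\sum_{v\in U}(-1)^{q_{\theta'}(v)+q_\theta(v)}$. For each $v\in V$,
\[
\sum_{\theta'\in\Th(C)}(-1)^{\pty(\theta')+q_{\theta'}(v)}=\sum_{\theta'\in\Th(C)}(-1)^{\pty(\theta'+v)}=136-120=16.
\]
Hence the number of even fixed points minus the number of odd ones equals $2^{4-u}\Delta$.
\end{proof}

\begin{proposition}\label{pr:list}
The number of odd theta characteristics fixed by a subgroup $G\subseteq \cG$ belongs to the list~\eqref{eq:list}.
\end{proposition}

\begin{proof}
If $G$ has no fixed point, the number is $0$. Otherwise, we use the notation of Lemma~\ref{lm:count} and argue according to the value of $u$.

If $u=0$, then $N(G)=120$. If $U=\{0,v\}$, then $G$ is generated by $T_v$. Since $T_v$ fixes $\theta$, we have $q_\theta(v)=1$. Thus $\Delta=0$ and $N(G)=64$.

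Let $u=2$, and suppose that $q_\theta$ takes the value $1$ at exactly $k$ vectors of $U$. Then $N(G)=24+4k$ with $0\leq k\leq 3$. We claim that $k\neq 1$. Otherwise, $q_\theta$ is not linear on $U$, so $U\cap U^\perp=0$. But $G$ preserves both $U$ and $q_\theta$, so it fixes the unique $v\in U$ with $q_\theta(v)=1$. Then $v\in V^G=U^\perp$, a contradiction. Hence $N(G)\in\{24,32,36\}$.

For larger $u$, let $2m$ be the rank of the Weil pairing on $U$. The Gauss sum $\Delta$ equals $0$ or $\pm2^{u-m}$, and it is non-negative when $m=0$. For $u=3$ we get $N(G)\in\{8,12,16,20\}$, and for $u=4$ we get $N(G)\in\{0,4,6,8,10,12\}$. For $u=5$ we have $m\geq 1$, so $N(G)\in\{0,2,4,6,8\}$. Finally, if $u\geq 6$, then $G$ has at most four fixed points.
\end{proof}

To realize these values, we need halving data with prescribed Galois orbits.

\begin{lemma}\label{lm:orbits}
Let $E$ be an elliptic curve of positive rank over a number field $K$, and let $6=k_1+\cdots+k_l$ be a partition. Then there is a halving datum of genus four on $E$ satisfying~\eqref{eq:smoothQuadric}, such that the image of $G_K$ in $\Sn{6}$ is $H=\Sn{k_1}\times\cdots\times\Sn{k_l}$.
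\end{lemma}

\begin{proof}
Fix $P\in E(K)$ of infinite order, and divide $\{1,\ldots,6\}$ into blocks of sizes $k_1,\ldots,k_l$. Let $Y\subseteq E^6$ be the set of tuples $(Q_i)$ whose entries in the $j$th block add up to $4^jP$, for each $j$. Then $Y\simeq E^{6-l}$ is geometrically irreducible, and $H$ acts faithfully on it. The quotient is a product of complete linear systems, $Y/H\simeq\prod_j\pr^{k_j-1}$. On $Y$, the sum of all six points is a fixed element of $2E(K)$.

The conditions $2Q_i\neq 2Q_{i'}$ and~\eqref{eq:smoothQuadric} all have the form $\sum_i c_iQ_i\neq O$, for integers $|c_i|\leq 2$ that are not all zero. If $c$ is not constant on some block, the left-hand side is non-constant on $Y$. Otherwise, let $c^{(j)}$ be the value of $c$ on the $j$th block. The left-hand side then equals $(\sum_j c^{(j)}4^j)P$, which is not $O$. Thus our conditions hold on a dense open subset of $Y$. By Hilbert's irreducibility theorem~\cite[Chapter 3]{Serre}, the $K$-points of $Y/H$ whose fiber has Galois group $H$ are Zariski dense. Any of them in the image of this open subset gives the required datum.
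\end{proof}

\begin{table}[t]
\begin{tabular}{|l||c|c|c|c|c|c|c|}
\hline
Partition & $1^6$ & $2,1^4$ & $2^2,1^2$ & $3,1^3$ & $4,1^2$ & $5,1$ & $6$\\
\hline\hline
(A) $|E(K)[2]|=4$, distinguished twist & 120 & 64 & 32 & 36 & 20 & 10 & \\
\hline
(B) $|E(K)[2]|=4$, general twist & 24 & 16 & & 12 & 8 & & \\
\hline
(C) $|E(K)[2]|=1$, general twist & 6 & 4 & & 3 & 2 & 1 & 0\\
\hline
\end{tabular}
\medskip
\caption{Numbers of rational tritangent planes obtained from the data of Lemma~\ref{lm:orbits}. Empty entries are not needed.}\label{tab:counts}
\end{table}

\begin{proof}[Proof of Theorem~\ref{thm:main3}]
The first claim follows from Proposition~\ref{pr:list}. Now let $K$ be a number field, and let $F\in K[x]$ be a separable cubic. By Northcott's theorem, the curve $y^2=F(x)$ has only finitely many torsion points with $x\in K$. So for all but finitely many $x_0\in K$, the point $(x_0,1)$ has infinite order on the twist $E\colon F(x_0)y^2=F(x)$. Taking $F$ split or irreducible, we obtain curves $E$ of positive rank with $|E(K)[2]|=4$ or $1$, with infinitely many $j$-invariants in each case. A curve of genus four has only finitely many involutions. Hence it suffices to verify Table~\ref{tab:counts} for each such $E$. We let $G$ be the image of $G_K$ in $\cG$.

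For row (A), Theorem~\ref{thm:twist} gives $G=\Phi(H)$. This group is generated by the $T_{v_{ij}}$ with $i$ and $j$ in a common block, so these vectors $v_{ij}$ span $U=(V^G)^\perp$. Every partition used in this row has a block of size one. By~\eqref{eq:vij} and Lemma~\ref{lm:invariant}, the space $U$ is therefore identified with the space of subsets $T\subseteq\{1,\ldots,6\}$ meeting each block in an even number of elements. In particular, the vectors $v_{i,i+1}$ with $i$ and $i+1$ in a common block form a basis of $U$. By~\eqref{eq:translate}, some $q_\theta$ takes the value $1$ on this basis, and then $G$ fixes $\theta$.

It follows that $q_\theta(v_{ij})=1$ whenever $i$ and $j$ share a block. By~\eqref{eq:pairing}, we get $q_\theta(T)=|T|/2\bmod 2$. Hence $u=\sum_j(k_j-1)$ and $\Delta=\prod_j\Delta_{k_j}$, where $\Delta_k=\sum_i(-1)^i\binom{k}{2i}$. We have
\[
(\Delta_1,\Delta_2,\Delta_3,\Delta_4,\Delta_5)=(1,0,-2,-4,-4).
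\]
Lemma~\ref{lm:count} now gives the entries of row (A).

For rows (B) and (C), a \emph{general twist} means a curve $C_{cf}$ such that $\sqrt c$ does not lie in the field of definition of the theta characteristics of $C_f$. Some element of $G_K$ fixes that field and negates $\sqrt{c}$. It acts on $\Th(C_{cf})$ as $\sigma$, so $\sigma\in G$. By Remark~\ref{rm:smoothQuadric}, every $K$-rational odd theta characteristic is then of the form $\theta_{\{i\},e}$. By~\eqref{eq:galois}, their number is $|E(K)[2]|$ times the number of blocks of size one. This gives the remaining entries.
\end{proof}

\section{Constructing totally rational tritangents}\label{sec:tropical}

In this section we prove Theorem~\ref{thm:main4}. We write $F=\QQ(\!(t)\!)$, with its $t$-adic valuation $\val$. The theorem will follow by specialization from the next statement.

\begin{theorem}\label{thm:overQt}
Let $E$ be the elliptic curve~\eqref{eq:family} over $\QQ(t)$ with $\lambda=t^{49}$ and $x_0=t$, and let $P=(t,1)$. Set
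\[
(m_1,\ldots,m_6)=(0,2,7,9,21,23),\qquad Q_i=m_iP,\qquad Z=31P.
\]
This is a split halving datum, and its distinguished twist $\mathcal{C}$ lies on a smooth quadric. All $120$ tritangent planes of $\mathcal C$ are defined over $\QQ(t)$. Each of them has three distinct tangency points, all defined over $F$.
\end{theorem}

\subsection{Tropical preliminaries and the Tate curve}

We use the max convention. The tropicalization of a point $z\in\overline{F}^*$ is $-\val(z)$. Let $u=\sum_{k\in\ZZ}c_kz^k$ be a non-zero Laurent series over $F$ that converges on $\overline F^*$. Its tropicalization is the convex piecewise linear function
\[
\trop(u)(X)=\max_k\{kX-\val(c_k)\}.
\]
By the theory of Newton polygons, the zeros of $u$ with tropicalization $X$ are the roots of a polynomial over $F$, whose degree is the jump in the slope of $\trop(u)$ at $X$. We need two consequences:
\begin{enumerate}
\item[(N1)] If the slope jumps by one at $X$, there is one zero above $X$. It is simple and lies in $F$.
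\item[(N2)] If the dominant terms of $u$ at $X$ are exactly $c_kz^k$ and $c_{k+2}z^{k+2}$, and $-c_kc_{k+2}$ is a square in $F$, there are two zeros above $X$. They are simple and lie in $F$, by Hensel's lemma.
\end{enumerate}

The element $F_\lambda(x_0)=t^2(1+t)(1+t^{48})$ is a square in $F$. Thus, over $F$, the curve $E$ has the minimal equation $y^2=x(x+1)(x+t^{49})$. Its reduction is split multiplicative, and its discriminant has valuation $98$. By Tate's uniformization theorem~\cite{Tate}, there is a Galois-equivariant isomorphism $E(\overline F)\simeq\overline F^*/q^{\ZZ}$, with $q\in F$ and $\val(q)=98$, which identifies $E(F)$ with $F^*/q^\ZZ$. Since $E[2]$ is rational, $q=r^2$ for some $r\in F$.

\begin{lemma}\label{lm:valP}
The uniformization can be chosen so that $P$ is the class of some $p\in F^*$ with $\val(p)=-1$.
\end{lemma}

\begin{proof}
In the minimal equation above, $P$ reduces to the node and $2y$ has valuation one at $P$. So $P$ is the class of some $p$ with $0<|\val(p)|\leq 49$. Tate's equation is also minimal. Hence, up to a unit, the value of $2y$ at $P$ equals the corresponding expression in Tate's coordinates, which is
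\[
\sum_{k\in\ZZ}\frac{q^kp\,(1+q^kp)}{(1-q^kp)^3}.
\]
Every term has valuation at least $|\val(p)|$, so $\val(p)=\pm1$. We compose the uniformization with inversion if necessary.
\end{proof}

We set $s_i=p^{m_i}$ and $s=s_1\cdots s_6=p^{62}$. The branch point $P_i$ is the class of $s_i^2$. It tropicalizes to the point $X_i=2m_i$ of the circle $\RR/98\ZZ$, so the branch points are distinct and we have a split datum. No three of the $m_i$ add up to $31$, and $|62-2\sum_{i\in S}m_i|<98$ for all $S$. Hence~\eqref{eq:smoothQuadric} holds, and the quadric is smooth.

The six points $X_i$ divide $[0,98]$ into three closed \emph{short intervals} and three open \emph{long intervals}:
\[
[0,4],\ [14,18],\ [42,46]\qquad\text{and}\qquad (4,14),\ (18,42),\ (46,98).
\]

\subsection{Equations for the tritangent planes}

For $\kappa\in F^*$ of positive valuation, consider the theta function
\[
\vartheta_\kappa(z)=\prod_{k\geq0}(1-\kappa^kz)\prod_{k\geq1}(1-\kappa^k/z).
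\]
Its zeros are simple and form the set $\kappa^\ZZ$. The product formula gives
\begin{equation}\label{eq:thetaIds}
\vartheta_\kappa(\kappa z)=-z^{-1}\vartheta_\kappa(z),\quad
\vartheta_\kappa(z)\,\vartheta_\kappa(-z)=\vartheta_{\kappa^2}(z^2),\quad
\vartheta_{\kappa^2}(z)\,\vartheta_{\kappa^2}(\kappa z)=\vartheta_\kappa(z).
\end{equation}
The bundle $L$ has degree three, and its sum is the class of $s$. Its sections over $F$ are therefore the convergent Laurent series $a$ with
\begin{equation}\label{eq:sectionsL}
a(qz)=-s\,z^{-3}a(z)
\end{equation}
(see~\cite[\S5.1]{FvdP}). As a section of $L^2$ vanishing at the branch points we take
\[
f(z)=\prod_{i=1}^6\vartheta_q(z/s_i^2).
\]
We work with the curve $C_f$ over $F$, and we compare it with $\mathcal C$ at the end.

\begin{remark}\label{rm:dominant}
If $X\in(0,98)$ is different from all the $X_i$, then $f$ has a single dominant term at $X$. Up to a factor in $1+t\,\QQ[\![t]\!]$, it equals $\prod_{X_i<X}(-z/s_i^2)$. On a long interval the number of factors is even. There, the dominant term has even degree and its coefficient is a square in $F$.
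\end{remark}

Write $z=\xi^2$. We now list $48$ unordered pairs $\{u,u'\}$ of Laurent series in $\xi$ with $uu'=f$.

\smallskip
\noindent\textbf{Type I.} For $\kappa\in\{r,-r\}$ and $\varepsilon\in\{\pm1\}^6$ with $\varepsilon_1\cdots\varepsilon_6=-1$, set
\[
u(\xi)=\prod_{i=1}^6\vartheta_\kappa(\varepsilon_i\xi/s_i),\qquad u'(\xi)=u(-\xi).
\]
Replacing $\varepsilon$ by $-\varepsilon$ exchanges $u$ and $u'$, so we get $32$ pairs. By~\eqref{eq:thetaIds}, we have $uu'=f$ and $u(\kappa\xi)=-s\,\xi^{-6}u(\xi)$.

\smallskip
\noindent\textbf{Type II.} For a subset $A\subseteq\{1,\ldots,6\}$ of odd size, set
\[
u_A(z)=p^{31}\Big(\frac zr\Big)^{(3-|A|)/2}\ \prod_{i\in A}\vartheta_{q^2}(z/s_i^2)\ \prod_{i\notin A}s_i^{-1}\,\vartheta_{q^2}(qz/s_i^2),
\]
and take $\{u,u'\}=\{u_A,u_{A^c}\}$. We get $16$ pairs. By~\eqref{eq:thetaIds}, we have $u_Au_{A^c}=f$ and $u_A(qz)=-s\,z^{-3}u_{A^c}(z)$.

\smallskip
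In both types, $a=(u+u')/2$ is a series in $z$ with coefficients in $F$, and it satisfies~\eqref{eq:sectionsL}. Setting $b=(u-u')/2$, we obtain
\begin{equation}\label{eq:square}
a^2-f=b^2.
\end{equation}

\begin{proposition}\label{pr:planes}
The tritangent planes of $C_f$ are the $24$ planes attached to the classes $\theta_{\{i\},e}$, together with the $96$ planes $w=\pm a$ attached to the above pairs. The tangency points of the plane $w=\pm a$ are the points $(z_0,\pm a(z_0))$, where $z_0$ is a zero of $b^2$ modulo $q^\ZZ$.
\end{proposition}

\begin{proof}
The intersection of $C_f$ with the plane $w=\pm a$ projects isomorphically onto the divisor of $a^2-f$ on $E$. By~\eqref{eq:square}, all multiplicities of this divisor are even. So the plane is tritangent, with the stated tangency points.

It remains to check that we have listed $120$ different planes. The series $u$ and $u'$ are the two roots of $T^2-2aT+f$. Hence $\pm a$ determines the unordered pair formed by their zero sets in the variable $\xi$. In Type I, the zero set of $u$ is $\bigcup_i\varepsilon_is_i\kappa^\ZZ$. It determines $\kappa$ and $\varepsilon$, and it is not stable under $\xi\mapsto-\xi$. In Type II, the zero set of $u_A$ is stable under $\xi\mapsto-\xi$, and it determines $A$. Moreover, $a\neq0$ because $u$ and $u'$ have different zeros. Thus the $96$ planes $w=\pm a$ are distinct, and none of them is fixed by $\sigma$. The other $24$ planes are fixed by $\sigma$.
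\end{proof}

\subsection{Locating the tangency points}

We treat the three families of planes in turn.

\begin{lemma}\label{lm:type0}
The plane attached to $\theta_{\{i\},e}$ has three distinct tangency points, all defined over $F$.
\end{lemma}

\begin{proof}
The tangency divisor is $R_i+\pi^*(Z+e-Q_i)$. The point $Z+e-Q_i$ is the class of $\pm p^{31-m_i}$ or $\pm p^{31-m_i}/r$; we call this element $z_0$. Its tropicalization is one of $8,10,22,24,29,31$, or one of these numbers plus $49$. All of them lie in long intervals. By Remark~\ref{rm:dominant}, $f(z_0)$ is a non-zero square in $F$. So the fiber of $\pi$ over this point consists of two distinct $F$-points.
\end{proof}

\begin{lemma}\label{lm:type1}
Each plane of Type I has three distinct tangency points, all defined over $F$.
\end{lemma}

\begin{proof}
Write $u=\sum_k c_k\xi^k$. The zeros of $u$ are simple, and their tropicalizations are the pairwise distinct numbers $m_i+49j$ with $j\in\ZZ$. Hence the slope of $\trop(u)$ takes every integer value, and the sequence $\val(c_k)$ is strictly convex. So is its subsequence $\val(c_{2k+1})$. Now $b=\xi\sum_kc_{2k+1}z^k$. By (N1), all zeros of the last sum are simple and lie in $F$.
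\end{proof}

\begin{lemma}\label{lm:type2}
Each plane of Type II has three distinct tangency points, all defined over $F$.
\end{lemma}

\begin{proof}
We must show that the zeros of $2b=u_A-u_{A^c}$ above each $X\in[0,98)$ are simple and lie in $F$. Set $h=\trop(u_A)-\trop(u_{A^c})$, and put $\delta_i=1$ for $i\in A$ and $\delta_i=-1$ otherwise. The slope of $h$ jumps by $\delta_i$ at $X_i$, and it has no other jumps in $[0,98)$. The functional equation of $u_A$ gives $h(X+98)=-h(X)$. These properties determine $h$, because an affine function with this antiperiodicity is zero. Therefore
\begin{equation}\label{eq:h}
h(X)=\frac12\sum_{i=1}^6\delta_i\big(|X-X_i|-49\big)\qquad\text{for }0\leq X\leq 98.
\end{equation}
Since $|A|$ is odd, the slope of $h$ on each long interval is $0$ or $\pm2$.

We claim that $h(X_i)\neq0$ for all $i$, and that $h$ has slope $\pm1$ at each of its zeros in a short interval. Call a short interval \emph{mixed} if the signs $\delta_i$ at its two endpoints differ. Since $|A|$ is odd, the number of mixed intervals is one or three.

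If all three are mixed, the two endpoints of each contribute $\pm2$ in total to $h(X_i)$. Thus $h(X_i)=\pm2\pm2\pm2\neq0$. Moreover, $h$ has slope $\pm1$ on each short interval, so the claim holds.

If only one is mixed, let $c'$ and $c''$ be the left endpoints of the other two. Take $X$ in any short interval, with left endpoint $c$. In~\eqref{eq:h}, replace $X$ and each $X_i$ by the left endpoint of its short interval. Each $|X-X_i|$ changes by at most $4$, so the value of $h$ changes by at most $12$. The new value is
\[
\pm\big(|c-c'|-49\big)\pm\big(|c-c''|-49\big).
\]
Here $|c-c'|$ and $|c-c''|$ are distinct elements of $\{0,14,28,42\}$, so this number has absolute value at least $14$. Hence $h$ has no zeros in the short intervals, and the claim holds again.

We can now conclude. If $h(X)\neq0$, then $\trop(b)$ agrees near $X$ with $\trop(u_A)$ or with $\trop(u_{A^c})$. Its slope jumps by at most one at $X$, so either there is no zero above $X$ or (N1) applies.

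If $h(X)=0$, then $X$ is none of the $X_i$. So $u_A$ and $u_{A^c}$ have single dominant terms $\alpha z^k$ and $\beta z^l$ at $X$, and $k-l$ is the slope of $h$. In a short interval, $|k-l|=1$ and (N1) applies. In a long interval the slope cannot be zero, since $h$ does not vanish at the endpoints. Thus $|k-l|=2$. Up to factors in $1+t\,\QQ[\![t]\!]$, the dominant terms of $2b$ are $\alpha z^k$ and $-\beta z^l$, and the dominant term of $f=u_Au_{A^c}$ is $\alpha\beta z^{k+l}$. By Remark~\ref{rm:dominant}, $\alpha\beta$ is a square, so (N2) applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:overQt}]
We have already checked that the datum is split and that the quadric is smooth. By Corollary~\ref{cor:criterion}, all tritangent planes of $\mathcal C$ are defined over $\QQ(t)$. Over $F$, the curve $\mathcal C$ is isomorphic to $C_{cf}$ for some $c\in F^*$. By Proposition~\ref{pr:planes}, the planes $w=\sqrt{c}\,a$ are tritangent to $C_{cf}$. They must be defined over $F$, so $c$ is a square and $\mathcal C\simeq C_f$ over $F$. Lemmas~\ref{lm:type0}, \ref{lm:type1} and~\ref{lm:type2} complete the proof.
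\end{proof}

\subsection{Specialization}

\begin{proof}[Proof of Theorem~\ref{thm:main4}]
The pairs formed by a tritangent plane of $\mathcal C$ and one of its tangency points form a finite \'etale $\QQ(t)$-scheme of degree $360$. Let $W\to\mathbb{A}^1_\QQ$ be the normalization of the $t$-line in this scheme. By Theorem~\ref{thm:overQt}, the scheme splits completely over $\QQ(\!(t)\!)$. Hence $W$ is \'etale over $t=0$, and this fiber consists of $360$ rational points. By the inverse function theorem over $\QQ_v$, the fiber $W_{t_0}$ consists of $360$ distinct $\QQ_v$-points whenever $t_0$ is close enough to $0$ in $\QQ_v$. By weak approximation, infinitely many $t_0\in\QQ$ satisfy this for all $v\in\Sigma$.

For all but finitely many $t_0\in\QQ$, the curve $\mathcal C$ specializes to a smooth space sextic on a smooth quadric, its $120$ tritangent planes specialize to $120$ distinct tritangent planes over $\QQ$, and $W_{t_0}$ is the scheme of their tangency points. This gives (i) and (ii). Finally, the $j$-invariant of $E$ is a non-constant function of $t$, and a curve of genus four has only finitely many involutions. So we obtain infinitely many isomorphism classes over $\overline\QQ$.
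\end{proof}

\section{Further arithmetic considerations}\label{sec:further}

We close by recording what the construction does not give.

First, the smooth quadrics in Theorems~\ref{thm:main3} and~\ref{thm:main4} are defined over the ground field, but we make no claim that their two rulings are. Viewing these curves as $(3,3)$-curves in $\pr^1\times\pr^1$, as in~\cite{CLMR}, may require a quadratic extension.

Second, each odd theta characteristic of a curve from Theorem~\ref{thm:main1} has a $K$-rational section, so it gives a $K$-rational hyperplane that is everywhere tangent to the canonical curve. For $g\geq 7$ this hyperplane is not always unique. Indeed, Lemma~\ref{lm:invariant} gives $h^0(\theta_{S,e})=3$ when $|S|=g-7$.

Third, the elliptic curve cannot be replaced by a fixed curve of higher genus.

\begin{proposition}
Let $D$ be a curve of genus at least two over a number field $K$. Then the double covers of $D$ over $K$ whose theta characteristics are all $K$-rational have bounded genus.
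\end{proposition}

\begin{proof}
By Corollary~\ref{cor:necessary}, such a cover has at most $\max\{4,|D(K)|\}$ branch points. The set $D(K)$ is finite by Faltings' theorem~\cite{Faltings}.
\end{proof}

Hyperelliptic and bielliptic curves have gonality at most four. This suggests the following problem, which we leave open.

\begin{question}
Is the gonality of a curve over $\QQ$ whose theta characteristics are all rational bounded by an absolute constant? Are there such curves of arbitrarily large genus with trivial automorphism group?
\end{question}

\begin{thebibliography}{99}

\bibitem{Beauville} A.~Beauville. Vanishing thetanulls on curves with involutions. \emph{Rend. Circ. Mat. Palermo}, 62:61--66, 2013. arXiv:1206.5411.

\bibitem{CKRS} T.~O. Celik, A.~Kulkarni, Y.~Ren and M.~Sayyary Namin. Tritangents and their space sextics. \emph{J. Algebra}, 538:290--311, 2019. arXiv:1805.11702.

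\bibitem{CLMR} M.~A. Cueto, Y.~Len, H.~Markwig and Y.~Ren. Tropical methods for building real space sextics with totally real tritangent planes. arXiv:2512.24277, 2025.

\bibitem{CMR} M.~A. Cueto, H.~Markwig and Y.~Ren. A lifting partition theorem for tropical tritangent classes to smooth space sextic curves. arXiv:2605.19905, 2026.

\bibitem{EJ1} A.-S. Elsenhans and J.~Jahnel. On plane quartics with a Galois invariant Steiner hexad. arXiv:1708.00071, 2017.

\bibitem{EJ2} A.-S. Elsenhans and J.~Jahnel. On plane quartics with a Galois invariant Cayley octad. arXiv:1710.07279, 2017.

\bibitem{Emch} A.~Emch. Mathematical models. \emph{Univ. of Illinois Bull.}, 25(43), 1928.

\bibitem{Faltings} G.~Faltings. Endlichkeitss\"atze f\"ur abelsche Variet\"aten \"uber Zahlk\"orpern. \emph{Invent. Math.}, 73:349--366, 1983.

\bibitem{FvdP} J.~Fresnel and M.~van der Put. \emph{Rigid analytic geometry and its applications}. Progress in Mathematics 218. Birkh\"auser, 2004.

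\bibitem{GH} B.~H. Gross and J.~Harris. Real algebraic curves. \emph{Ann. Sci. \'Ecole Norm. Sup. (4)}, 14:157--182, 1981.

\bibitem{HL} C.~Harris and Y.~Len. Tritangent planes to space sextics: the algebraic and tropical stories. In \emph{Combinatorial algebraic geometry}, Fields Inst. Commun. 80, 47--63, 2017. arXiv:1701.02353.

\bibitem{HKSS} J.~D. Hauenstein, A.~Kulkarni, E.~C. Sert\"oz and S.~N. Sherman. Certifying reality of projections. arXiv:1804.02707, 2018.

\bibitem{HLP} E.~W. Howe, F.~Lepr\'evost and B.~Poonen. Large torsion subgroups of split Jacobians of curves of genus two or three. \emph{Forum Math.}, 12:315--364, 2000.

\bibitem{KRSS} A.~Kulkarni, Y.~Ren, M.~Sayyary Namin and B.~Sturmfels. Real space sextics and their tritangents. In \emph{Proceedings of ISSAC 2018}, 247--254. ACM, 2018. arXiv:1712.06274.

\bibitem{Kummer} M.~Kummer. Totally real theta characteristics. \emph{Ann. Mat. Pura Appl.}, 198:2141--2150, 2019. arXiv:1802.05297.

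\bibitem{MPS} H.~Markwig, S.~Payne and K.~Shaw. Bitangents to plane quartics via tropical geometry: rationality, $\mathbb{A}^1$-enumeration, and real signed count. \emph{Res. Math. Sci.}, 10, 2023.

\bibitem{Mumford} D.~Mumford. Theta characteristics of an algebraic curve. \emph{Ann. Sci. \'Ecole Norm. Sup. (4)}, 4:181--192, 1971.

\bibitem{Segre} B.~Segre. Le rette delle superficie cubiche nei corpi commutativi. \emph{Boll. Un. Mat. Ital. (3)}, 4:223--228, 1949.

\bibitem{Serre} J.-P. Serre. \emph{Topics in Galois theory}. Second edition. A K Peters, 2008.

\bibitem{Tate} J.~Tate. A review of non-Archimedean elliptic functions. In \emph{Elliptic curves, modular forms, \& Fermat's last theorem}, 162--184. International Press, 1995.

\end{thebibliography}

\end{document}
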